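\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newcounter{minidef}[section]
\renewcommand{\theminidef}{\thesection.\arabic{minidef}}
\newcommand{\mdef}{\refstepcounter{minidef}\medskip\noindent({\bf\theminidef}) }
\newtheoremstyle{pu}{7pt}{7pt}{\itshape}{}{}{.}{ }%
{\thmnumber{({\bf #2}) }\thmname{\textsc{#1}}\thmnote{ (#3)}}
\theoremstyle{pu}
\newtheorem{theorem}[minidef]{Theorem}
\newtheorem{proposition}[minidef]{Proposition}
\newtheorem{lemma}[minidef]{Lemma}
\newtheorem{corollary}[minidef]{Corollary}

\newcommand{\hht}{\operatorname{ht}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\kk}{\mathsf{k}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Jl}{J_{\leq l}}
\newcommand{\Pl}{P_{\leq l}}

\title{A parity proof of the closure theorem for geometrically defined
extensions of the Temperley--Lieb category}
\author{Claude}
\date{Autonomous unpublished manuscript}

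\begin{document}
\maketitle

\begin{abstract}
K\'ad\'ar, Martin and Yu proved that the partitions of left-height at
most $l$ span subcategories of the Brauer and partition categories.
We prove this without composing pictures. A pair partition has height
at most $l$ exactly when the two ends of each pair carry equivalent
labels, and closure follows from transitivity of the equivalence.
The proof also gives a formula for the height of any partition.
\end{abstract}

\section{Introduction}

Between the Temperley--Lieb category and the Brauer category lies a
chain of categories $\mathcal J_l$, $l=-1,0,1,\dots$, found by
K\'ad\'ar, Martin and Yu \cite{KMY}. They are defined through the
\emph{left-height} of a partition, which is a minimum over all
pictures of that partition. The main theorem of \cite{KMY}
(Theorem~3.4 there, extended to all set partitions in Theorem~3.6)
says that composition cannot raise the height.

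Later work on these categories \cite{KM,AP,MM} quotes this theorem,
and the original proof is the only one we know. It stacks two pictures
of least height and observes that a path to the left edge survives in
the stack. Behind it stands a calculus of pictures \cite[\S2]{KMY}:
stacks must be regular, stacking must compute the product, and pictures
of least height must be chosen with matching boundary points.

The proof given here needs none of these facts. Its only outside input
is that two curves with alternating endpoints in a rectangle must meet.
We use this to replace the height by a finite condition, after which
closure is a parity count. The simplification thus lies in the
prerequisites and in the composition step, which becomes set-theoretic.
We do not claim to beat the stacking argument in length if the picture
calculus is taken for granted.

Some of the ingredients are borrowed. The closest precedent we know is
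the remark of K\'ad\'ar and Martin \cite[\S2]{KM} that heights along
the frame depend only on the partition, and we use their disk order.
The arcs of a set partition are standard (see e.g.\ \cite{CDDSY}).
The parity count is akin to Raum and Weber's encoding of partitions as
words in a free product of groups of order two \cite{RW}.
We have not seen the criterion (\ref{pr:crit}) or the formula
(\ref{co:formula}) elsewhere.

\subsection{Notations for partitions and pictures}

\mdef
Let $P(n,m)$ be the set of partitions of a top row of vertices
$1,\dots,n$ together with a bottom row $1',\dots,m'$. Let $J(n,m)$ be
the subset of partitions into pairs. The \emph{disk order} on the
vertices is $1<\dots<n<m'<\dots<1'$.

Given $p\in P(n,m)$ and $q\in P(m,j)$, identify the bottom row of $p$
with the top row of $q$. The parts of $p$ and $q$ generate an
equivalence relation on the resulting three rows, whose classes we call
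\emph{components}. Let $p\cdot q\in P(n,j)$ be the induced partition of
the outer rows, and put $p*q=\delta^c\,p\cdot q$, where $c$ counts the
components contained in the middle row. Over $\kk=\mathbb Z[\delta]$
this is the composition in the partition category $\mathcal P$
\cite{Martin}. The pair partitions span the Brauer category
$\mathcal B$.

\mdef
We recall the definition of height from \cite{KMY}. Mark the two rows,
from left to right, inside the top and bottom edges of a rectangle $R$.
A \emph{picture} is a polygonal drawing in $R$ of a finite graph on the
marked vertices and possibly some interior ones. It touches the frame
only at marked vertices. It is injective except at finitely many
\emph{crossings}, at each of which exactly two straight segments cross
at interior points. It is a picture \emph{of $p$} if the connected
components of the graph induce $p$ on the marked vertices.

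An \emph{exit path} for a crossing $z$ is a polygonal arc in $R$ from
$z$ to the left edge which, after leaving $z$, meets the drawing only
transversally and away from vertices, bends and crossings. The height
of $z$ is the least number of such meetings on an exit path. The height
of a picture is the greatest height of a crossing, or $-1$ if there is
none. Finally, $\hht(p)$ is the least height of a picture of $p$.
Write $\Pl(n,m)$ and $\Jl(n,m)$ for the elements of $P(n,m)$ and
$J(n,m)$ of height at most $l$.

\mdef\label{jordan}
We use the following form of the Jordan curve theorem.
\emph{If four distinct points occur on the frame of $R$ in the cyclic
order $a,c,b,d$, then every continuous curve in $R$ from $a$ to $b$
meets every continuous curve in $R$ from $c$ to $d$.}

\subsection{Overview}

Label each vertex of a pair partition by the set of pairs which
separate it from the left edge. If a pair is crossed by no other, its
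ends have the same label. If it is crossed, in a picture of small
height, then both labels are small. The relation `equal, or both small'
is transitive, so it can be carried along a line of a composite.

In \S2 we show that this condition characterises height, and in \S3 we
deduce the main theorem. In \S4, which is not needed for the proof, we
use the same criterion to recover the ranks and the generic structure
of the algebras.

\section{The height of a partition}

Fix an integer $l\geq-1$.

\mdef\label{de:approx}
For finite sets $A,B$ write
\[
A\approx B\qquad\text{if}\qquad A=B
\quad\text{or}\quad |A|,|B|\leq l+1 .
\]
This is an equivalence relation. It is preserved by any operation
$A\mapsto F(A)$ such that $|F(A)|\leq|A|$ for all $A$.

\mdef\label{de:tame}
Let $x$ be a vertex of a pair partition $p$. Define $U_p(x)$ as the set
of pairs of $p$, other than the one containing $x$, which have exactly
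one vertex to the left of $x$ in the row of $x$. In terms of the disk
order,
\[
U_p(x)=\{\,\{a,b\}\in p \;:\; a<x<b\,\}.
\]
Call $p$ \emph{tame} if $U_p(x)\approx U_p(y)$ for every
$\{x,y\}\in p$.

A \emph{skeleton} of an arbitrary partition is obtained by choosing at
most one pair of vertices from each part and discarding all other
vertices. It is a pair partition, with the inherited rows and order.

\begin{proposition}\label{pr:crit}
A partition has height at most $l$ if and only if all its skeletons are
tame. A pair partition has height at most $l$ if and only if it is
tame.
\end{proposition}

\begin{proof}
The second statement follows from the first. Indeed a pair partition
$p$ is a skeleton of itself, and if it is tame then so is each of its
skeletons $s$, since $U_s(x)=U_p(x)\cap s$.

\emph{Only if.} Take a picture of $p$ of height at most $l$, and a
skeleton $s$ of $p$. Join the two vertices of each pair of $s$ by a
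path in the graph, called its strand. Different strands lie in
different components of the graph, so they meet only at crossings.

Suppose that $\{x,y\}\in s$ and $U_s(x)\neq U_s(y)$. A pair lying in
just one of these sets alternates with $x,y$, so by (\ref{jordan}) the
strand of $\{x,y\}$ meets another strand. Follow it from $x$ to the
first such meeting $z$, and continue along a best exit path for $z$.
This curve meets at most $l+1$ of the other strands: one at $z$ and at
most $l$ afterwards. By (\ref{jordan}) it meets the strand of every
pair in $U_s(x)$. Hence $|U_s(x)|\leq l+1$, and likewise for $y$.

\emph{If.} Number the vertices $1,\dots,N$ in disk order. Call $(a,b)$
an \emph{arc} if $a<b$ are consecutive elements of a part of $p$.
Draw $p$ in $[-N-1,N+1]\times[0,N+1]$, with the second coordinate
increasing downwards, as in Fig.~\ref{fig:tent}. That is, join the
interior vertices $(0,1),\dots,(0,N)$ to the corresponding marked
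vertices by disjoint nested hooks on the right. On the left, draw each
arc $(a,b)$ as a \emph{tent}: two segments of slopes $\pm1$ joining
$(0,a)$ to $(0,b)$.

Represent a point $(-u,t)$, $u\geq0$, by the interval $[t-u,t+u]$.
The tent of $(a,b)$ then consists of the subintervals of $[a,b]$
sharing an end with it. No two arcs have the same smaller end, or the
same larger end. So we have a picture of $p$, whose crossings are the
points $[c,b]$ for arcs $(a,b),(c,d)$ with $a<c<b<d$.

Leave such a crossing leftwards along a nearly horizontal ray which
avoids all bends and other crossings. Along the ray the interval grows
strictly at both ends. So the ray goes on to meet each tent at most
once, and meets only tents of arcs in
\[
E=\{\text{arcs }(e,f)\;:\;e<c\text{ and }b<f\}.
\]
The arcs in $s=E\cup\{(a,b),(c,d)\}$ all span $[c,b]$, so they come
from different parts and form a skeleton. Now $U_s(b)=E\cup\{(c,d)\}$,
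whereas $(c,d)\notin U_s(a)$. Since $s$ is tame, $|E|\leq l$.
Thus every crossing has height at most $l$, and for $l=-1$ there are no
crossings.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=0.5cm,y=-0.5cm]
\draw[gray] (-7,0) rectangle (7,7);
\foreach \i in {1,2,3}{
  \draw[thick] (0,\i)--(\i,\i)--(\i,0) node[above]{\small$\i$};
  \draw[thick] (0,7-\i)--(\i,7-\i)--(\i,7) node[below]{\small$\i'$};
}
\draw[thick] (0,1)--(-2.5,3.5)--(0,6);
\draw[thick] (0,2)--(-1,3)--(0,4);
\draw[thick] (0,3)--(-1,4)--(0,5);
\foreach \i in {1,...,6}{\fill (0,\i) circle (1.6pt);}
\draw[dashed,->] (-0.5,3.5)--(-7,2.5);
\end{tikzpicture}
\caption{The tent picture of $\{\{1,1'\},\{2,3'\},\{3,2'\}\}$, with an
exit path.\label{fig:tent}}
\end{figure}

\section{Algebraic structures on $\Jl(n,m)$ and $\Pl(n,m)$}

\begin{lemma}\label{le:parity}
If $p\in J(n,m)$ and $q\in J(m,j)$ are tame, then so is $p\cdot q$.
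\end{lemma}

\begin{proof}
Let $\{x,y\}\in p\cdot q$, and let $K$ be its component. For $v\in K$,
in any of the three rows, let $V(v)$ be the set of components other
than $K$ having an odd number of vertices to the left of $v$ in the row
of $v$.

If $v$ is a vertex of $p$, then $V(v)$ is the set of components other
than $K$ which contain an odd number of the pairs in $U_p(v)$.
This rule for obtaining $V(v)$ from $U_p(v)$ is independent of $v$ and
does not increase size. By (\ref{de:approx}), $V(v)\approx V(w)$ for
every pair $\{v,w\}$ of $p$ in $K$. The same holds for $q$, so
$V(x)\approx V(y)$ by transitivity. Identifying the pairs of $p\cdot q$
with their components, this says
$U_{p\cdot q}(x)\approx U_{p\cdot q}(y)$.
\end{proof}

\mdef
As in \cite{KMY}, let $\mathcal J_l$ be the $\kk$-linear subcategory of
$\mathcal B$ generated by all the sets $\Jl(n,m)$, and let
$J^\kk_{l,n}$ be the subalgebra of $\kk J(n,n)$ generated by
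$\Jl(n,n)$.

\begin{theorem}[{\cite[Theorem 3.4]{KMY}}]\label{th:main}
(I) Each $\mathcal J_l(n,m)$ has $\kk$-basis $\Jl(n,m)$.
(II) The algebra $J^\kk_{l,n}$ has $\kk$-basis $\Jl(n,n)$.
\end{theorem}

\begin{proof}
These sets are linearly independent in $\mathcal B$ and include the
identities, which have height $-1$. By (\ref{pr:crit}) and
(\ref{le:parity}) their spans are closed under $*$.
\end{proof}

\begin{theorem}[{\cite[Theorem 3.6]{KMY}}]\label{th:part}
The sets $\Pl(n,m)$ are bases for a subcategory of $\mathcal P$.
\end{theorem}

\begin{proof}
Again only closure needs proof. Let $p,q$ be composable partitions of
height at most $l$, and let $s$ be a skeleton of $p\cdot q$. Join the
ends of each pair of $s$ by a shortest chain of steps, each step taken
within a specified part of $p$ or of $q$.

A shortest chain repeats no vertex and no part. So its steps alternate
between $p$ and $q$, and its inner vertices lie in the middle row.
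Different chains lie in different components. Hence the steps taken in
$p$ and in $q$ form skeletons $s_1$ and $s_2$, with the same middle
vertices and with $s_1\cdot s_2=s$. They are tame by (\ref{pr:crit}),
so $s$ is tame by (\ref{le:parity}). By (\ref{pr:crit}) again,
$\hht(p\cdot q)\leq l$.
\end{proof}

\section{Consequences for the representation theory}

\subsection{Heights and ranks}

\begin{corollary}\label{co:formula}
The tent picture of any partition $p$ has least height, and
\[
\hht(p)=\max\;\#\{\text{arcs }(e,f):e<c,\ b<f\},
\]
where the maximum is over arcs $(a,b),(c,d)$ with $a<c<b<d$, and is
taken to be $-1$ if there are no such arcs.
\end{corollary}

\begin{proof}
The proof of (\ref{pr:crit}) shows that the tent picture has height at
most $\max|E|$. Applied with $l=\hht(p)$, it also shows that
$\max|E|\leq\hht(p)$.
\end{proof}

\mdef
Put $r=l+2$. Let $w_h=h$ for $1\leq h\leq r$, and $w_h=1$ for $h>r$.
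The \emph{weight} of a walk on $\mathbb N_0$ with steps $\pm1$ is the
product of the $w_h$ over its steps $h\to h-1$. Write $\alpha(n,h)$ for
the total weight of the $n$-step walks from $0$ to $h$.

A pair is \emph{propagating} if it meets both rows. Let $H(n,h)$ be the
set of elements of $\Jl(n,h)$ with $h$ propagating pairs, no two of
which alternate. The next proof uses the classical encoding of pair
partitions by weighted walks \cite{Flajolet}.

\begin{proposition}\label{pr:count}
We have $|\Jl(n,m)|=\alpha(n+m,0)$ and $|H(n,h)|=\alpha(n,h)$.
Exactly $\alpha(n,h)\,\min(h,r)!\,\alpha(m,h)$ elements of $\Jl(n,m)$
have $h$ propagating pairs.
\end{proposition}

\begin{proof}
Read the vertices of $p\in J(n,m)$ in disk order. Each opens a pair or
closes one, so the number of open pairs performs a walk from $0$ to
$0$. We claim that $\hht(p)\leq l$ if and only if $p$ obeys this rule:
\emph{when more than $r$ pairs are open, only the most recently opened
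of them may be closed.}

Indeed, $(a,b)$ is closed while a more recent $(c,d)$ is open precisely
when $a<c<b<d$. In that case $U_p(a)\neq U_p(b)$. So if $p$ is tame,
the number $|U_p(b)|+1$ of pairs open on arrival at $b$ is at most $r$.
Conversely, $(a,b)$, $(c,d)$ and all pairs in $E$ are open on arrival
at $b$. So the rule gives $|E|\leq l$, and (\ref{co:formula}) applies.

There are therefore $w_h$ choices at each step down from $h$, which
gives the first formula. The propagating pairs are those open after $n$
steps. In an element of $H(n,h)$ they are then closed in the reverse of
their opening order, which the rule always allows. This gives the
second formula. For the third, note that a walk from $h$ to $0$ has
$w_1\cdots w_h=\min(h,r)!$ times the weight of its reverse.
\end{proof}

For example $|\Jl(3,3)|=5,11,15$ for $l=-1,0,1$, in agreement with the
lists in \cite[\S2.2]{KMY}.

\subsection{Generic structure}

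Let $J_{l,n}(\delta)$ be the complex algebra obtained from
$J^\kk_{l,n}$ by specialising $\delta$. Its generic semisimplicity is
due to \cite{KMY}, and the layers used below are described in
\cite{KMY,AP}. Given (\ref{pr:count}), the classical argument for the
Brauer algebra (cf.\ \cite{Brown}) applies directly.

\begin{theorem}
For all but finitely many $\delta\in\C$,
\[
J_{l,n}(\delta)\;\cong\;
\prod_{\substack{0\leq h\leq n\\ n-h\ \mathrm{even}}}
\Mat_{\alpha(n,h)}\bigl(\C S_{\min(h,l+2)}\bigr).
\]
In particular it is semisimple.
\end{theorem}

\begin{proof}
Let $G_h\subset J(h,h)$ be the group of permutations of the first
$\min(h,r)$ lines. Its elements are tame: the first $r$ vertices of a
row have labels of size at most $l+1$, and the two ends of any later
line have equal labels. The map $y\mapsto y^*$ which exchanges the rows
preserves tameness. So by (\ref{th:main}) the partitions $xgy^*$, with
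$x,y\in H(n,h)$ and $g\in G_h$, lie in $\Jl(n,n)$. They are distinct
and have $h$ propagating pairs, and by (\ref{pr:count}) there are no
other such elements. In particular the permutations in $\Jl(h,h)$ are
exactly $G_h$.

Let $I_h$ be the ideal spanned by the basis elements with at most $h$
propagating pairs. Identify $I_h/I_{h-2}$ with the space of matrices
over $\C G_h$ indexed by $H(n,h)$. Its product is
$(X,Y)\mapsto X\Phi Y$, where $\Phi_{y,x}$ is the composite $y^*x$ if
this has $h$ propagating pairs, and is zero otherwise.

The diagonal entries of $\Phi$ are $\delta^{(n-h)/2}$. All other
entries have lower degree in $\delta$, since $(n-h)/2$ closed loops can
arise only when $x$ and $y$ have the same non-propagating pairs, that
is, when $x=y$. Hence, in the regular representation of $G_h$, the
determinant of $\Phi$ is a monic polynomial in $\delta$. Away from its
roots $X\mapsto X\Phi$ is an algebra isomorphism
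$I_h/I_{h-2}\to\Mat_{\alpha(n,h)}(\C G_h)$. An ideal with its own
identity element is a direct factor, so the layers split off in turn.
\end{proof}

\section{Discussion}

\mdef
The `only if' half of (\ref{pr:crit}) allows pictures with branch
points, self-crossings and closed components. The tent picture of a
pair partition has none of these. So the height of a pair partition is
the same whether one minimises over the graph pictures of \cite{KMY} or
the Brauer pictures of \cite{KM}.

\mdef
For $l=-1$ the relation $\approx$ is equality, and (\ref{le:parity})
proves the closure of the Temperley--Lieb category with no appeal to
planarity. The categories $\mathcal J_l$ arise from this case by
ceasing to distinguish between labels of size at most $l+1$.

\end{document}
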